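\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\muhat}{\widehat{\mu}}
\newcommand{\ac}{a_{\rm c}}
\newcommand{\sigc}{\sigma_{\rm c}}
\newcommand{\RW}{R_{\scriptscriptstyle W}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\p}{\partial}

\begin{document}

\title[A depletion gap for Coulomb gases at a hard wall]{A depletion gap and a drying transition\\ for Coulomb gases at a hard wall}
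\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $n$ Coulomb particles in $\R^N$, $N\ge3$, which a trap pushes against a hard wall. In mean-field theory they form a singular layer on the wall and a bulk resting on this layer. We prove that in the ground state, and at every fixed temperature, the bulk is in fact separated from the wall by an empty gap. Its width is of order $n^{-1/(2N-2)}$, much larger than the distance between particles, and we find the sharp constant. The gap closes at a critical temperature, which we determine. For a quadratic trap and a halfspace we also resolve the critical window in which the $n$-particle system collapses onto the wall. The main step is to show that all infinite ground states of the wall layer with a given density have the same work function.
\end{abstract}

\maketitle

\section{Introduction and main result}

A gas of $n$ equal charges in an external field $V$ has the energy
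$$
\Ham_n(x_1,\dots,x_n)=\frac1n\sum_{i\ne j}g(x_i-x_j)+\sum_iV(x_i),
$$
where $g$ is the Coulomb kernel. For large $n$ the charges are distributed according to the probability measure $\muhat$ that minimizes
\begin{equation}\label{e.mf}
\iint g(x-y)\,d\mu(x)\,d\mu(y)+\int V\,d\mu .
\end{equation}
When $\muhat$ has a bounded density, a great deal is known about the corrections to this approximation \cite{RS16,LS17,AS21}. Surveys can be found in \cite{Lew22,Ser24}.

A hard wall leads out of this framework, because part of the mass concentrates on the wall. Walls arise whenever the gas is conditioned to avoid a region. The mean-field problem was treated for a ball in \cite{CFLV17} and for a halfspace in \cite{ASZ14,BFMS26,FIT26}. It has since been solved explicitly for a half-plane \cite{Byu26,Bou26} and extended to Riesz kernels \cite{BLY26,LW26}. For the particles themselves, precise results are available in the planar determinantal case; see, e.g., \cite{Seo22,Cha24}.

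Our starting point is the theorem of Frank, Ivanisvili and Torres-Latorre \cite{FIT26} for $V=|x|^2$ and the halfspace $\{x_N\ge a\}$. If $-1<a<\ac$, a layer on the wall coexists with a bulk of constant density. If $a\ge\ac$, all the mass lies on the wall, with surface density
\begin{equation}\label{e.wigner}
\rho(x')=\frac{2\ac}{\omega}\Big(1-\frac{|x'|^2}{\RW^2}\Big)_+^{1/2},
\qquad
\RW^N=\frac{\sqrt\pi\,\Gamma(\frac N2+1)}{\Gamma(\frac{N+1}2)},
\qquad \ac=\frac N{\RW^{N-1}} .
\end{equation}
Here $x=(x',x_N)$ and $\omega=|\mathbb S^{N-1}|$. In this paper we determine what these phases, and the transition between them, look like for the particles. Near the wall the answer differs qualitatively from the mean-field picture, and it contains a further transition, driven by the temperature.

We now describe the model. We assume $N\ge3$ and take $g(x)=|x|^{2-N}/(N-2)$, so that $-\Delta g=\omega\delta_0$. The particles lie in a closed set $\Sigma$, and their law $\Pb$ has a density proportional to $e^{-\theta\Ham_n}$ on $\Sigma^n$. We allow $\theta=\theta_n\in(0,\infty]$, where $\theta=\infty$ stands for an arbitrary minimizer of $\Ham_n$. Put
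$$
d:=N-1,\qquad \eps:=n^{-1/d}.
$$
Thus $\eps$ is the distance between particles on the wall. We assume throughout that the \emph{reduced temperature}
$$
\tau:=\lim_{n\to\infty}\frac{\log n}{d\,\theta\,\eps}\in[0,\infty)
$$
exists. The usual scaling at fixed temperature, $\theta=\beta n^{2/N}$, gives $\tau=0$ for every $\beta>0$.

One constant enters all our results. Fix a radial $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$, supported in the unit ball and equal to $1$ near $0$, and let $g_T:=g\,\chi(\cdot/T)$ on $\R^d=\R^d\times\{0\}$. The jellium energy of a periodic set $\Cc\subset\R^d$ of density one is
\begin{equation}\label{e.jellium}
e(\Cc):=\lim_{T\to\infty}\Big(\operatorname*{average}_{p\in\Cc}\sum_{q\in\Cc\setminus\{p\}}g_T(p-q)-\int_{\R^d}g_T\Big).
\end{equation}
The number $\kappa:=-\inf_\Cc e(\Cc)$ is positive and finite; see \cite{Lew22}. We call
$$
w(\rho):=\Big(2-\frac1d\Big)\kappa\,\rho^{1-1/d}
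$$
the \emph{work function} of a layer of density $\rho$.

Where the mean-field bulk rests on a layer of density $\rho$, we find the following behavior.
\begin{itemize}
\item If $\tau=0$, the bulk floats above the wall at a height $\gamma\sqrt\eps$, with $\gamma^2$ proportional to $w(\rho)$, and there is no particle in between. Note that $\sqrt\eps$ is much larger than the spacing $n^{-1/N}$ in the bulk.
\item If $0<\tau<w(\rho)$, the gap persists, with $\gamma^2$ proportional to $w(\rho)-\tau$.
\item If $\tau\ge w(\rho)$, there is no gap on this scale.
\end{itemize}
The wall therefore dries when $\theta$ crosses the value $n^{1/d}\log n/(d\,w(\rho))$. The same mechanism moves the collapse transition from $\ac$ to $\ac-\sigc\sqrt\eps$, where
\begin{equation}\label{e.sigc}
\sigc:=\sqrt{N\,w(2\ac/\omega)} .
\end{equation}

\subsection*{Statement of results}
The first theorem holds for general traps and walls. Let $\Sigma$ be a closed halfspace, or the closure of an open set with compact smooth boundary, and let $h(x):=\dist(x,\p\Sigma)$. Let $V\in C^2(\R^N)$ have a bounded Hessian and satisfy $V\ge c|x|^2-C$ with $c>0$. We write $H^\mu:=g*\mu$. The minimizer $\muhat$ of \eqref{e.mf} on $\Sigma$ has compact support, and we assume that $H^{\muhat}$ is Lipschitz. For a suitable constant $\hat c$, the function
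$$
\zeta:=2H^{\muhat}+V-\hat c
$$
is then nonnegative on $\Sigma$ and vanishes on $\supp\muhat$.

Suppose that $\supp\muhat$ contains a neighborhood in $\Sigma$ of a point $x_*\in\p\Sigma$. Since $\Delta\zeta=\Delta V$ outside $\Sigma$, the function $\zeta$ is $C^1$ up to the wall from outside near $x_*$. So the part of $\muhat$ on $\p\Sigma$ has a continuous density $\rho$ there. We call $x_*$ a \emph{contact point} if, in addition,
$$
\rho(x_*)>0\qquad\text{and}\qquad \Lambda:=\Delta V(x_*)>0 .
$$
In the model of \cite{FIT26} our assumptions hold, and contact points exist, for every $a\in(-1,\ac)$; see Remark \ref{r.contact}. We say that an event holds \emph{with high probability} if its probability tends to one.

\begin{theorem}\label{t.gap}
Let $x_*$ be a contact point with inner normal $e_N$, and set
$$
\gamma:=\sqrt{\frac2\Lambda\big(w(\rho(x_*))-\tau\big)_+}\,.
$$
\begin{enumerate}
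\item[(a)] \emph{(Drying transition.)} In probability, and vaguely on $\{y_N>0\}$,
$$
\frac1{n\eps^{N/2}}\sum_i\delta_{(x_i-x_*)/\sqrt\eps}\ \longrightarrow\ \frac{\Lambda}{2\omega}\,\mathbf 1_{\{y_N>\gamma\}}\,dy .
$$
\item[(b)] \emph{(The gap is empty.)} Let $\tau=0$. For every $\delta>0$ there is an $r>0$ such that, with high probability, no particle in $B_r(x_*)$ satisfies
$$
\delta\eps<h(x_i)<(\gamma-\delta)\sqrt\eps .
$$
If $\theta=\infty$, the lower bound $\delta\eps$ can be replaced by $0$.
\end{enumerate}
\end{theorem}

The number $\Lambda/(2\omega)$ is the mean-field density of the bulk. So the density jumps from zero to its full value at the height $\gamma\sqrt\eps$.

Our second theorem describes the collapse. Fix any $\delta>0$ and call a particle \emph{detached} if $h(x_i)>\delta\eps$. For $\theta=\infty$ we also allow $\delta=0$.

\begin{theorem}\label{t.window}
Let $\tau=0$, $V=|x|^2$ and $\Sigma=\{x_N\ge a\}$, where $a=\ac-\sigma_n\sqrt\eps$ and $\sigma_n\to\sigma\in\R$.
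\begin{enumerate}
\item[(a)] \emph{(Collapse.)} If $\sigma<\sigc$, then with high probability no particle is detached.
\item[(b)] \emph{(A floating lens.)} Let $\sigma>\sigc$, let $y_i:=\big(\eps^{-1/4}x_i',\,\eps^{-1/2}h(x_i)\big)$, and let
$$
L_\sigma:=\Big\{y:\ \sigc<Ny_N<\sigma-\frac{\ac}{2\RW^2}|y'|^2\Big\}.
$$
Then, in probability, $\max_{i\ \rm detached}\dist(y_i,L_\sigma)\to0$ and, weakly,
$$
\frac1{n\eps^{(N+1)/4}}\sum_{i\ \rm detached}\delta_{y_i}\ \longrightarrow\ \frac1{|B_1|}\,\mathbf 1_{L_\sigma}\,dy .
$$
\item[(c)] \emph{(The threshold.)} The infimum $\ac(n)$ of those $a$ for which every minimizer of $\Ham_n$ lies on the wall satisfies
$$
\ac(n)=\ac-(\sigc+o(1))\,n^{-1/(2N-2)} .
$$
\end{enumerate}
\end{theorem}

\begin{remark}
By Poisson summation, $g_T$ in \eqref{e.jellium} may be replaced by the Ewald cutoff, which is a positive mixture of Gaussians. Hence, if a lattice minimizes all Gaussian energies among periodic sets of density one, then $-(d-1)\kappa$ is the analytic continuation to $s=d-1$ of its sum $\sum_{p\neq0}|p|^{-s}$. This applies for $d=8,24$ \cite{CKMRV22}. By the recent preprint \cite{OAI26} it applies to the triangular lattice for $d=2$; see also \cite[Theorem 2.4]{MS26}. For $N=3$ this gives $\kappa\approx3.921$ and
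$$
\ac(n)\approx1.694-3.027\,n^{-1/4},
$$
and the lens contains about $0.261\,(\sigma-\sigc)^2\sqrt n$ particles. These references serve only to evaluate $\kappa$. Our proofs do not use crystallization.
\end{remark}

\begin{remark}
The physical idea goes back to Shklovskii \cite{Shk99,GNS02}. He argued that the chemical potential of a strongly correlated layer of counterions acts as a boundary condition for mean-field theory away from the layer. We prove a boundary condition of this kind, for the obstacle problem. The gap found in \cite{LW26} for Riesz kernels $|x|^{-s}$ with $s<N-2$ has a different origin: it is macroscopic and already present in mean-field theory.

The gap changes the energy per particle by an amount of order $\eps^{3/2}$. It is therefore invisible in next-order expansions of the type proved in \cite{PS17,LS17}, whose error for the wall layer would be $o(\eps)$. We work with the potential instead. Our a priori bounds adapt the maximum principle arguments for Fekete points \cite{Dah78} and the mean-value arguments of Thoma \cite{Tho24}. Transporting particles together with their background, as in Section \ref{s.work}, is a device from \cite{LS18}. We do not treat $N=2$, nor the window of Theorem \ref{t.window} for $\tau>0$.
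\end{remark}

\section{Comparison with the obstacle problem}\label{s.obstacle}

We treat two settings at once.

\emph{Setting I} is that of Theorem \ref{t.gap}. Here we put $\zeta_n:=\zeta$.

\emph{Setting II} is that of Theorem \ref{t.window}. We shift coordinates so that $\Sigma=\{x_N\ge0\}$ and $V=|x+ae_N|^2$, and we put $x_*=0$ and $\Lambda=2N$. We let $\muhat$ and $\zeta$ be those for $a=\ac$, and set
$$
\zeta_n:=\zeta-2\sigma_n\sqrt\eps\,x_N .
$$
By \cite[Lemmas 3.4 and 3.5]{FIT26}, on $\Sigma$ the function $\zeta$ is nondecreasing in $|x'|$, and $\p_N\zeta(0,x_N)\ge2x_N$. The density \eqref{e.wigner} is H\"older continuous, so $\nabla\zeta$ extends continuously to the wall from either side. Thus
\begin{equation}\label{e.zetac}
\zeta\ge x_N^2\ \text{ on }\Sigma,\qquad \p_N\zeta(x',0^\pm)=2\ac\mp\omega\rho(x').
\end{equation}
Near the origin, $\zeta$ vanishes on the wall and $\Delta\zeta=2N$ above it. Hence, in $\Sigma$,
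\begin{equation}\label{e.taylor}
\zeta(x)=\Big(\frac{\ac}{\RW^2}|x'|^2+O(|x'|^4)\Big)x_N+Nx_N^2+O(x_N^3).
\end{equation}

In both settings $\zeta_n=2H^{\muhat}+V-c_n$ for a constant $c_n$, and $\zeta_n=0$ on $\supp\muhat$, while $\zeta_n\ge-C\eps$ on $\Sigma$. For a configuration $X=(x_1,\dots,x_n)$ we define
$$
\mu_n:=\frac1n\sum_i\delta_{x_i},\qquad U:=2H^{\mu_n}+V,\qquad U_i:=U-\frac2n\,g(\cdot-x_i),
$$
$$
\lambda:=-\frac1\theta\log\int_\Sigma e^{-\theta U}dx,\qquad D_n:=\frac{U-\lambda-\zeta_n}\eps ,
$$
with $\lambda:=\min_\Sigma U$ if $\theta=\infty$. Keeping the coupling $1/n$ fixed, adding a particle at $x$ raises the energy by $U(x)$, and removing $x_i$ lowers it by $U_i(x_i)$. Note that $n^{-1}g(\eps z)=\eps g(z)$. Since $\Delta U_i\le C$, we have
\begin{equation}\label{e.mv}
\frac1{|B_r|}\int_{B_r(x_i)}U\ \le\ U_i(x_i)+Cr^2+C\eps\,(\eps/r)^{N-2}.
\end{equation}
The same bound holds for averages against a radial mollifier of radius $r$.

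We begin with a version of the classical domination principle \cite{La72}.

\begin{lemma}\label{l.dom}
Let $\mu,\nu$ be compactly supported probability measures with $H^\mu$ continuous, and let $c\in\R$. If $H^\mu\le H^\nu+c$ on $\supp\mu$, then this holds on $\R^N$.
\end{lemma}

\begin{proof}
The potential of the capacitary measure of $\supp\mu$ is at most $1$, and equals $1$ $\mu$-a.e. Integrating the hypothesis against this measure gives $c\ge0$. Now apply the minimum principle to $H^\nu+c-H^\mu$ outside $\supp\mu$.
\end{proof}

Put $\vartheta_n:=n^{-1}+\theta^{-1}\log n$. Then $\vartheta_n=O(\eps)$, and $\vartheta_n=o(\eps)$ if $\tau=0$.

\begin{lemma}\label{l.quasi}
For every $X$ we have $|\lambda-\min_\Sigma U|\le C\vartheta_n$. Moreover, for each $k$, with probability at least $1-n^{-2}$,
\begin{equation}\label{e.quasi}
\Ham_n(X)\le\Ham_n(X')+C_k\vartheta_n
\end{equation}
for all $X'\in\Sigma^n$ that differ from $X$ in at most $k$ positions.
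\end{lemma}

\begin{proof}
We may assume $2\le\theta<\infty$. Freeze all but $k$ particles, and let $f$ be the energy of adding these $k$, as a function on $\Sigma^k$. Then $f\ge\sum_jV(y_j)$, and $\min f\le C$ by averaging over a fixed ball. At a minimum point, the $k$ positions are thus bounded and at distance at least $c/n$ from all other particles. So $f\le\min f+1/n$ on a set of measure at least $n^{-C}$. It follows that
$$
n^{-C}e^{-\theta/n}\le\int e^{-\theta(f-\min f)},\qquad
\int_{\{f\ge\min f+s\}}e^{-\theta(f-\min f)}\le Ce^{-\theta s/2}\quad(s\ge0).
$$
Taking $s=C_k\vartheta_n$ and summing over the at most $n^k$ choices of indices gives \eqref{e.quasi}. The same two bounds for $f=U$ give the first claim.
\end{proof}

Let $\Gg_n$ be the event \eqref{e.quasi} for $k=1$. If $\tau=0$, we require \eqref{e.quasi} for all $k\le k_n$ instead, where $k_n\to\infty$ slowly.

\begin{lemma}\label{l.apriori}
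On $\Gg_n$ the following holds.
\begin{enumerate}
\item[(i)] For all $i$, $U_i(x_i)\le\lambda+C\vartheta_n$, $|x_i|\le C$ and $\zeta_n(x_i)\le C\eps$.
\item[(ii)] $D_n\ge-C$ on $\R^N$, and the average of $D_n$ over any ball of radius at least $\eps$ is at most $C$.
\item[(iii)] $\mu_n\to\muhat$ weakly, and $\mu_n(B_r(x))\le\muhat(B_{2r}(x))+C\eps r^{N-2}$ for $r\ge\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $U_i(x_i)\le\min_\Sigma U_i+C\vartheta_n\le\lambda+C\vartheta_n$. Since $\lambda\le C$, this gives $|x_i|\le C$. On $\supp\muhat$ we have $U-\min_\Sigma U\ge0=\zeta_n$. By Lemma \ref{l.dom}, $U-\min_\Sigma U\ge\zeta_n$ everywhere, so $D_n\ge-C$. Together with \eqref{e.mv} for $r=\eps$, this gives $\zeta_n(x_i)\le C\eps$.

The functions $\zeta_n$ are uniformly Lipschitz on bounded sets, so $U-\lambda+C\eps\ge0$ on $B_{2\eps}(x_i)$. By \eqref{e.mv} its average over this ball is $O(\eps)$. Hence so is its average over $B_\eps(x)$, whenever $|x-x_i|\le\eps$. Let $\bar\mu$ be obtained from $\mu_n$ by spreading each charge over a ball of radius $\eps$. We have shown that $2H^{\bar\mu}+V-\lambda\le\zeta_n+C\eps$ on $\supp\bar\mu$. By Lemma \ref{l.dom} this holds everywhere. This bounds the averages of $D_n$ over balls of radius $\eps$, and larger balls follow by covering.

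For (iii), test $-\eps\Delta D_n=2\omega(\mu_n-\muhat)$ against smooth cutoff functions.
\end{proof}

We use the following convention for limits. If $\tau=0$, we argue deterministically with an arbitrary sequence of configurations in $\Gg_n$, and the centers $z_n$ of our blow-ups may depend on the configurations. If $\tau>0$, the centers are deterministic. We then put all configurations on one probability space and pass to a subsequence along which the countably many convergences in probability that we use hold almost surely. After that we fix a realization. Whenever all subsequential limits turn out to be the same deterministic object, we obtain convergence in probability.

The first blow-up takes place on the scale $\sqrt\eps$. Set
$$
u_n(y):=\frac{U(z_n+\sqrt\eps\,y)-\lambda}\eps,\qquad y_i:=\frac{x_i-z_n}{\sqrt\eps},\qquad m_n:=\frac1{n\eps^{N/2}}\sum_i\delta_{y_i},
$$
so that $\Delta u_n=(\Delta V)(z_n+\sqrt\eps\,y)-2\omega m_n$. In Setting I, fix a ball $B_0$ whose concentric triple $3B_0$ lies in the interior of $\supp\muhat$ and in $\{\Delta V>0\}$. We use three kinds of centers. For each, $\zeta_n(z_n+\sqrt\eps y)/\eps$ converges to a function $Q$ on a limiting domain $O$.
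\begin{itemize}
\item \emph{Bulk centers} in Setting I: $z_n\in 2B_0$ converges. Here $O=\R^N$ and $Q=0$, and $\Lambda$ denotes $\lim\Delta V(z_n)$.
\item \emph{Wall centers} in Setting I: $z_n\in\p\Sigma$ and $z_n\to x_*$. Here $O=\{y_N>0\}$ and $Q=0$.
\item \emph{Wall centers} in Setting II: $z_n=(\eps^{1/4}Y_n,0)$ and $Y_n\to Y$. Here $O=\{y_N>0\}$ and, by \eqref{e.taylor},
\begin{equation}\label{e.Q}
Q(y)=Ny_N^2-2\sigma(Y)y_N,\qquad \sigma(Y):=\sigma-\frac{\ac}{2\RW^2}|Y|^2 .
\end{equation}
\end{itemize}

\begin{lemma}\label{l.thermal}
Let $\delta,R>0$ and let $K\subset O$ be compact. Then, in probability,
$$
m_n\big(\{y_i\in B_R:\ U_i(x_i)>\lambda+\delta\eps\}\big)\to0,\qquad |K\cap\{u_n<-\delta\}|\to0 .
$$
\end{lemma}

\begin{proof}
If $\tau=0$, both sets are empty on $\Gg_n$ for large $n$. Let $\tau>0$, so that we are in Setting I. Define $\lambda_i\le\lambda$ like $\lambda$, with $U_i$ in place of $U$. Given the other particles, $x_i$ has the density $e^{-\theta(U_i-\lambda_i)}$. Hence the first quantity has expectation at most $|B_R|e^{-\theta\delta\eps}$, which tends to zero.

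For the second, we first show that $\lambda-\lambda_1=o(\eps)$ if $x_1\in B_0$. Choose $\eps\ll r\ll\sqrt\eps$. The function $\exp(-\theta U_1+C\theta|x-x_1|^2)$ is subharmonic, so its spherical means around $x_1$ increase. Therefore
$$
\int_{B_r(x_1)}e^{-\theta U_1}\le e^{4C\theta r^2}\int_{B_{2r}(x_1)\setminus B_r(x_1)}e^{-\theta U_1}.
$$
Outside $B_r(x_1)$ we have $U-U_1=o(\eps)$, and the claim follows.

Let $A:=z_n+\sqrt\eps K$. By Lemma \ref{l.apriori}(iii), $\Pb(x_1\in A)\le C\eps^{N/2}$. On the other hand, by the claim and by symmetry,
$$
\Pb(x_1\in A)=\E\int_Ae^{-\theta(U_1-\lambda_1)}\ge e^{-o(\theta\eps)}\,\E\Big[\mu_n(B_0)\int_Ae^{-\theta(U-\lambda)}\Big].
$$
Since $\mu_n(B_0)\ge c$ on $\Gg_n$, we get $\E\big[\mathbf 1_{\Gg_n}|K\cap\{u_n<-\delta\}|\big]\le Ce^{-\theta\delta\eps/2}$.
\end{proof}

\begin{lemma}\label{l.outer}
Along a subsequence, $u_n\to u$ in $L^1_{\rm loc}(O)$ and $m_n\to m$ vaguely on $O$. The function $u$ is continuous, $u-Q$ is bounded, and
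\begin{equation}\label{e.obstacle}
u\ge0,\qquad \Delta u=\Lambda-2\omega m,\qquad m\ge0,\qquad \supp m\subset\{u=0\}.
\end{equation}
If $\tau=0$, then $u$ vanishes at every limit point in $O$ of the rescaled particles.
\end{lemma}

\begin{proof}
Compactness and the bound on $u-Q$ follow from Lemma \ref{l.apriori}(ii) and $\Delta u_n\le C$. We take the representative of $u$ for which $u-C|y|^2$ is superharmonic. By Lemma \ref{l.thermal}, $u\ge0$, and every $y\in\supp m$ is a limit of particles with $U_i(x_i)\le\lambda+o(\eps)$. If $\tau=0$, all particles satisfy this inequality. At such a limit point, \eqref{e.mv} shows that the average of $u$ over $B_r(y)$ is at most $Cr^2$ for small $r$. So $u(y)=0$.

Let $\tilde y$ have a small distance $r>0$ from $\supp m$, attained at $y$. Then $u$ is subharmonic in $B_r(\tilde y)\subset B_{2r}(y)$, and hence $u(\tilde y)\le Cr^2$. This proves continuity.
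\end{proof}

If $u$ and $\tilde u$ are continuous solutions of \eqref{e.obstacle}, then $\Delta u=\Lambda\ge\Delta\tilde u$ on $\{u>\tilde u\}$. Thus
\begin{equation}\label{e.sub}
|u-\tilde u|\ \text{ is subharmonic.}
\end{equation}
In particular $0\le\Delta u\le\Lambda$.

Finally, we show that the bulk serves as a reservoir. Given $\delta>0$, we call a particle \emph{removable} if $U_i(x_i)\ge\lambda-\delta\eps$, and a point $x\in\Sigma$ \emph{vacant} if $U(x)\le\lambda+\delta\eps$.

\begin{lemma}\label{l.reservoir}
In Setting I there is a $c>0$ such that, for every $\delta>0$, with high probability $B_0$ contains at least $cn$ removable particles and a set of vacant points of measure at least $c$. If $\tau=0$, this holds on all of $\Gg_n$ for large $n$.
\end{lemma}

\begin{proof}
For bulk centers, $u$ is a bounded solution of \eqref{e.obstacle} on $\R^N$. If $u(y)>0$, the maximum principle on $\{u>0\}\cap B_R(y)$ gives $\sup_{B_R(y)}u\ge\Lambda R^2/(2N)$ for all $R$. So $u\equiv0$. As the centers are arbitrary and $u_n$ is bounded in $L^1(B_1)$ on $\Gg_n$, integration over the center gives $\eps^{-1}\int_{\frac32B_0}|U-\lambda|\to0$. This provides the vacant points.

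Let $r=\eta\sqrt\eps$ with $\eta>0$ fixed. By Lemma \ref{l.apriori}(iii),
$$
\frac1n\sum_{x_i\in B_0}\frac1{|B_r|}\int_{B_r(x_i)}|U-\lambda|\le C_\eta\int_{\frac32B_0}|U-\lambda|=o(\eps).
$$
For small $\eta$, \eqref{e.mv} now shows that all but $o(n)$ particles in $B_0$ are removable.
\end{proof}

\section{The work function of the wall layer}\label{s.work}

It remains to find the boundary value of $u$. It is determined by the limit of the wall layer on the scale $\eps$, which we study in this section. We identify a discrete set with its counting measure.

A \emph{ground state} of density $\rho>0$ with bound $M$ consists of a locally finite set $\Cc\subset\R^d$ and a function $\varphi$ on $\R^N$, even in $z_N$, with the following properties.
\begin{enumerate}
\item[(G1)] $-\Delta\varphi=2\omega\,(\Cc-\rho\,dz')\otimes\delta_0(z_N)$.
\item[(G2)] $\varphi\ge-M$, and the average of $\varphi$ over every unit ball is at most $M$.
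\item[(G3)] $\Ee_S(S')\ge\Ee_S(S)$ for all finite sets $S\subset\Cc$ and $S'\subset\R^d$, of any cardinalities, where
\begin{equation}\label{e.ES}
\Ee_S(S'):=\sum_{p\ne q\in S'}g(p-q)+\sum_{p\in S'}\varphi_S(p),\qquad \varphi_S:=\varphi-2\sum_{q\in S}g(\cdot-q).
\end{equation}
\end{enumerate}
Our goal is the following statement.

\begin{proposition}\label{p.work}
As $K\to\infty$, $\varphi(z',K)\to w(\rho)$, uniformly in $z'\in\R^d$ and over all ground states with given $\rho$ and $M$.
\end{proposition}

The pair $(\ell\Cc,\ell^{1-d}\varphi(\cdot/\ell))$ is a ground state of density $\ell^{-d}\rho$, so we assume $\rho=1$ from now on. We write $\xi:=\Cc-dx$, and balls are in $\R^d$ unless stated otherwise.

By (G1) and (G2), a unit ball contains boundedly many points, and $\varphi$ minus the nearby singular terms is locally uniformly Lipschitz. Taking $S=\{p\}$ and $S'=\emptyset$ gives $\varphi_{\{p\}}(p)\le0$. Hence the points are uniformly separated, and the set of ground states is compact under local convergence.

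We call a signed measure $\xi$ on $\R^d$ \emph{balanced} if
\begin{equation}\label{e.bal}
\Big|\int_Af\,d\xi\Big|\le Cr^{d-1}\log r\,\big(\|f\|_\infty+r\|\nabla f\|_\infty\big)
\end{equation}
for all convex $A$ and all $f\in C^1$ supported in a ball of radius $r\ge2$.

\begin{lemma}\label{l.bal}
For a ground state, $\xi$ is balanced with a constant depending only on $M$.
\end{lemma}

\begin{proof}
Let $\tilde\varphi$ be the mollification of $\varphi$ in $\R^N$ at scale $1$. It is bounded, and harmonic for $|z_N|>1$, so $|\nabla\tilde\varphi|\le C/(1+|z_N|)$. Multiply its equation by $F(z')$, where $F=f\mathbf 1_A$, and integrate over $|z_N|<r$. If $\tilde\xi$ is the corresponding mollification of $\xi$, we get
$$
\Big|\int F\,d\tilde\xi\Big|\le C\log r\,|\nabla F|(\R^d)+Cr^{-1}\|F\|_{L^1}.
$$
This is bounded by the right side of \eqref{e.bal}. So is $\int F\,d(\xi-\tilde\xi)$, because the points are separated and the unit neighborhood of $\p A$ meets the ball in a set of volume $O(r^{d-1})$.
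\end{proof}

We will apply \eqref{e.bal} in two variables. Let $k(x,y)$ be supported in a product of balls of radii $r,r'\ge2$. We say that $k$ has \emph{size} $b$ if $|k|+r|\nabla_xk|+r'|\nabla_yk|+rr'|\nabla_x\nabla_yk|\le Cb$. In that case
\begin{equation}\label{e.bil}
\Big|\iint_{A\times A'}k\,d\xi\,d\xi\Big|\le Cb\,(rr')^{d-1}\log r\log r',
\end{equation}
provided each of $A,A'$ is convex or the complement of a convex set. The kernel $G_t:=\p_tg_t=t^{-d}G_1(\cdot/t)$ is smooth and supported in $B_t$. After a partition of unity at scale $t$, $G_t(x-y)$ has size $t^{-d}$, and by \eqref{e.bil} it contributes $O(t^{-2}\log^2t)$ per unit volume. The scales $t\le2$ will always be bounded directly, using the separation of the points and the local integrability of $g$ on $\R^d$.

By a \emph{process} we mean a translation invariant random set $\Cc\subset\R^d$ which is separated and for which $\xi=\Cc-dx$ is balanced, with deterministic constants. Then $\E\xi=0$. Let
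$$
\Dd_T(\xi_1,\xi_2):=\iint_{x\ne y}g_T(x-y)\,d\xi_1(x)\,d\xi_2(y),\qquad \Dd_T(\xi):=\Dd_T(\xi,\xi).
$$
By translation invariance, $\E\Dd_T(f\xi,\xi)=e_T\int f$ for a number $e_T$. Taking for $f$ a cutoff at scale $T$, we find
\begin{equation}\label{e.eT}
|\p_Te_T|\le CT^{-2}\log^2T .
\end{equation}
So the \emph{energy} $e:=\lim_{T\to\infty}e_T$ exists. A uniformly shifted periodic set of density one is a process, and its energy is \eqref{e.jellium}.

In the next two lemmas $\xi_{\rm in}$ and $\xi_{\rm out}$ are the restrictions of $\xi$ to $B_R$ and to its complement. The errors $o(R^d)$ are uniform in $T\ge R$.

\begin{lemma}\label{l.cut}
For a process, $\E\Dd_T(\xi_{\rm in},\xi_{\rm out})=o(R^d)$ and $\E\Dd_T(\xi_{\rm in})=e|B_R|+o(R^d)$. Moreover, $e\ge-\kappa$.
\end{lemma}

\begin{proof}
The sum of the two expectations is $e_T|B_R|$, so it suffices to bound the first. For $2\le t\le R$ only $O((R/t)^{d-1})$ pieces of the partition contribute. By \eqref{e.bil}, the scales $t\le R$ give $O(R^{d-1}\log^3R)$. For $t\ge R$ write $\xi_{\rm out}=\xi-\xi_{\rm in}$. The first part gives $O(R^dt^{-2}\log^2t)$ by \eqref{e.eT}, and the second gives $O(t^{-d}R^{2d-2}\log^2R)$ by \eqref{e.bil}. Both integrate to $o(R^d)$.

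For the last claim, let $\Cc_R$ be the $R\mathbb Z^d$-periodic extension of $\Cc\cap[1,R-1]^d$. Its density is $\rho_R=1+O(R^{-1}\log R)$. We check that $\Cc_R-\rho_R\,dx$ is balanced uniformly in $R$. For $r\le R$ this follows from \eqref{e.bal} in a bounded number of period cells. For $r>R$ we apply this bound in every cell. In the cells contained in $A$ we first subtract a constant from $f$, which gains a factor $R/r$. Only $O((r/R)^{d-1})$ cells meet $\p A$.

Hence \eqref{e.eT} holds uniformly for $\Cc_R$ with background $\rho_R$. For fixed $T$, its expected truncated energy per unit volume tends to $e_T$ as $R\to\infty$. So its expected energy per unit volume tends to $e$. By scaling, this energy is at least $-\kappa\rho_R^{2-1/d}$.
\end{proof}

Next we make room for additional particles. Let $|\eta|$ be small, let $L:=R^3$, and let $\chi_0$ be a smooth radial cutoff, equal to $1$ on $B_1$ and supported in $B_2$. For $|x|\ge R/2$ put
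$$
\Psi(x):=x\,\Big(1+\eta\,\frac{R^d}{|x|^d}\,\chi_0(x/L)\Big)^{1/d}.
$$
This map is the identity outside $B_{2L}$ and preserves volume on $B_L\setminus B_R$. Thus
\begin{equation}\label{e.push}
\Psi_\#(\mathbf 1_{B_R^c}\,dx)=(\mathbf 1_{B_{R'}^c}+b)\,dx,\qquad |B_{R'}|=(1+\eta)|B_R|,\qquad |b|\le C(R/L)^d\,\mathbf 1_{B_{2L}}.
\end{equation}

\begin{lemma}\label{l.deform}
For a process,
$$
\E\iint_{x\ne y}\big(g_T(\Psi x-\Psi y)-g_T(x-y)\big)\,d\xi_{\rm out}\,d\xi_{\rm out}
=\Big(1-\frac1d\Big)e\,\eta\,|B_R|+O(\eta^2R^d)+o(R^d).
$$
\end{lemma}

\begin{proof}
Let $v:=\Psi-\mathrm{id}$ and $\alpha(x):=|\eta|R^d|x|^{-d}$. Then $|\nabla^jv|\le C_j\alpha|x|^{1-j}$ for $j\ge0$. Put $T_0:=\sqrt R$ and $k_t(x,y):=G_t(\Psi x-\Psi y)-G_t(x-y)$. This kernel vanishes for $|x-y|>2t$.

\emph{Step 1. The scales $t\ge T_0$.} Use a partition of unity on $B_R^c$ with pieces of radius comparable to $\min(t,|x|)$. Consider two pieces with radii $r,r'$, on which $\alpha(x)$ is comparable to $\alpha,\alpha'$. On their product $k_t$ has size $t^{-d-1}(r\alpha+r'\alpha')$. Indeed, for $|x|\ge10t$ we use the bounds on the derivatives of $v$, and otherwise we bound $v(x)$ and $v(y)$ separately. The pieces within distance $2t$ of a given one satisfy $\sum(r')^{d-1}\le Ct^{d-1}$. By \eqref{e.bil} and symmetry, the scale $t$ contributes at most
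$$
Ct^{-2}\log^2t\int_{R<|x|<2L+Ct}\alpha\,dx\le CR^dt^{-2}\log^3t .
$$
The integral over $t\ge T_0$ is $o(R^d)$.

\emph{Step 2. The scales $t\le T_0$.} By Taylor's formula, $k_t$ differs from $\nabla G_t(x-y)\cdot\nabla v(x)(x-y)$ by a kernel of size $t^{-d}(\alpha^2+\alpha t/|x|)$ at scale $t$. After integration in $t$, these remainders contribute at most
$$
C\int_{B_R^c}\Big(\alpha^2+\frac{\alpha\log^3R}{|x|}\Big)dx\le C\eta^2R^d+o(R^d).
$$
In the main term we may let $y$ range over all of $\R^d$. As in Lemma \ref{l.cut}, the error is $O(R^{d-1}\log^3R)$. By translation invariance the main term then has expectation $\int_{B_R^c}P:\nabla v\,dx$, with the constant matrix
$$
P:=\E\iint_{x\in[0,1)^d,\ y\ne x}\nabla g_{T_0}(x-y)\otimes(x-y)\,d\xi\,d\xi .
$$
Since $z\cdot\nabla g_t(z)=(1-d)g_t(z)-tG_t(z)$, \eqref{e.eT} gives $\operatorname{tr}P=(1-d)e+o(1)$. Finally, by the divergence theorem,
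$$
\int_{B_R^c}\nabla v\,dx=-\big((1+\eta)^{1/d}-1\big)|B_R|\,\mathrm{Id}.
$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.work}]
\emph{Step 1. Reduction to a process.} Suppose that $\varphi_j(0,K_j)\to\bar\varphi$ for some ground states and $K_j\to\infty$. We must show that $\bar\varphi=(2-1/d)\kappa$. The value $\varphi_j(0,K_j)$ is the average of $\varphi_j(\cdot,1)$ against the Poisson kernel of height $K_j-1$. Translate the $j$-th ground state by a random vector with this density. By compactness, the laws converge along a subsequence. The limit is a translation invariant random ground state with $\E\varphi(0,1)=\bar\varphi$. By Lemma \ref{l.bal}, its set $\Cc$ is a process. Let $e$ be its energy.

\emph{Step 2. Rewriting \emph{(G3)}.} The trace $f:=\varphi(\cdot,0)$ is uniformly locally integrable, and $\varphi$ is its Poisson extension. So $f$ has mean $\bar\varphi$, and $(-\Delta)^{1/2}f=\omega\xi$. On $\R^d$ we also have $(-\Delta)^{1/2}g=\frac\omega2\delta_0$. Therefore
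$$
f=2g_T*\xi+\Theta_T*f,\qquad \Theta_T:=\delta_0-\frac2\omega(-\Delta)^{1/2}g_T=T^{-d}\Theta_1(\cdot/T).
$$
The function $\Theta_1=\frac2\omega(-\Delta)^{1/2}(g-g_1)$ is smooth. Since $g_1$ is integrable with compact support, $\Theta_1$ and its gradient are $O(|x|^{-d-1})$, and $\int\Theta_1=1$. Thus $F_T:=\Theta_T*f(0)$ satisfies $|F_T|\le C$ and $\E F_T=\bar\varphi$, and $|\nabla\Theta_T*f|\le C/T$.

Let $\Cc'$ be obtained from $\Cc$ by replacing $S$ with $S'$, and let $\xi':=\Cc'-dx$. Since $0\le g-g_T\le CT^{1-d}$, (G3) becomes
\begin{equation}\label{e.G3}
0\le(\#S'-\#S)F_T+\iint_{x\ne y}g_T(x-y)\,d(\xi'\otimes\xi'-\xi\otimes\xi)+O(1/T).
\end{equation}
The error depends only on the cardinalities of $S,S'$ and on a ball containing them.

\emph{Step 3. The competitor.} Let $\Cc^*$ be a process with energy $e^*$, independent of $(\Cc,\varphi)$. Take
$$
\Cc':=\Psi(\Cc\setminus B_R)\cup(\Cc^*\cap B_{R'}).
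$$
By \eqref{e.bal}, $\#S'-\#S=\eta|B_R|+o(R^d)$. By \eqref{e.push},
$$
\xi'=\Psi_\#\xi_{\rm out}+\mathbf 1_{B_{R'}}\xi^*+b\,dx .
$$
The first two summands are independent and have mean zero, and the third is deterministic. So the mixed terms have expectation zero. Also $\Dd_T(b)=O(R^{2d}L^{1-d})=o(R^d)$. We take expectations in \eqref{e.G3}, apply Lemmas \ref{l.cut} and \ref{l.deform}, and divide by $|B_R|$. Letting $T\to\infty$ and then $R\to\infty$, we obtain
\begin{equation}\label{e.key}
0\le\eta\,\bar\varphi+(1+\eta)e^*-e+\Big(1-\frac1d\Big)\eta\,e+C\eta^2 .
\end{equation}
First let $\eta=0$ and let $\Cc^*$ be periodic. This gives $e\le-\kappa$, so $e=-\kappa$ by Lemma \ref{l.cut}. Then let $\Cc^*$ be an independent copy of $\Cc$. Since $\eta$ may have either sign, \eqref{e.key} gives $\bar\varphi=-(2-1/d)e=(2-1/d)\kappa$.
\end{proof}

\section{The boundary condition}\label{s.boundary}

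We now blow up on the scale $\eps$. Let $z_n\in\p\Sigma$ converge to a point with inner normal $e_N$, and suppose that $\zeta_n(z_n+\eps z)/\eps\to\zeta_0(z)$ locally uniformly. Set
$$
W_n(z):=\frac{U(z_n+\eps z)-\lambda}\eps+\tau .
$$
By Lemma \ref{l.apriori}(ii), $W_n$ is bounded in $L^1_{\rm loc}(\R^N)$. So each ball contains a bounded number of the rescaled particles $p$, and $W_n$ minus their terms $2g(\cdot-p)$ is bounded in $C^{1,1/2}$ on smaller balls. By Lemma \ref{l.apriori}(i), these particles stay apart from each other.

Along a subsequence, the particles therefore converge to a set $\Cc\subset\{z_N\ge0\}$, and $W_n\to W$, with $C^1$ convergence of the regular parts. We have $-\Delta W=2\omega\,\Cc$, and $W-\zeta_0$ satisfies (G2) with a fixed $M$. We define $W_S$ as in \eqref{e.ES}.

In Setting II there is no macroscopic bulk, and the rim of the disc takes over the role of the reservoir.

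\begin{lemma}\label{l.rim}
In Setting II, let a sequence of particles $x_i$ converge to a point of the wall where $\rho=0$. Then
$$
h(x_i)=o(\eps),\qquad U_i(x_i)=\lambda+o(\eps),\qquad \p_NU_i(x_i)\to2\ac .
$$
Moreover, for every $\delta>0$ there are vacant points within distance $O(\eps)$ of $x_i$.
\end{lemma}

\begin{proof}
Since $\zeta_n(x_i)\le C\eps$, the function $\zeta$ vanishes at the limit point. By \eqref{e.zetac}, $\nabla\zeta$ tends to $2\ac e_N$ there from both sides. It follows that $h(x_i)=O(\eps)$. Blowing up at the projection of $x_i$ onto the wall, we get $\zeta_0=2\ac z_N+\mathrm{const}$ along a subsequence. Let $p\in\Cc$ be the limit of $x_i$.

As $\tau=0$, we have $W\ge0$ on $\{z_N\ge0\}$ and $W_{\{p\}}(p)\le0$. The function $W-2\ac z_N$ is superharmonic, bounded below, and nonnegative on the wall. By the minimum principle in each halfspace, it is nonnegative on $\R^N$. By the minimum principle on $\R^N$, so is $W_{\{p\}}-2\ac z_N$. Its value at $p$ is at most $-2\ac p_N$. Hence $p_N=0$ and this function vanishes identically. So $W=2\ac z_N+2g(\cdot-p)$, which gives all the claims.
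\end{proof}

\begin{lemma}\label{l.inner}
Let $z_n\in\p\Sigma$ converge to $z_*$, where $z_*=x_*$ in Setting I and $|z_*|<\RW$ in Setting II. Then $(\Cc,W-\zeta_0)$ is a ground state of density $\rho(z_*)$, and $\p_NW_{\{p\}}(p)>0$ for all $p\in\Cc$.
\end{lemma}

\begin{proof}
Here $\zeta_0=Az_N-\omega\rho(z_*)|z_N|$, with $A=\omega\rho(z_*)$ in Setting I and $A=2\ac$ in Setting II. Define $\Ee_S$ by \eqref{e.ES} with $W$ in place of $\varphi$. We claim that
\begin{equation}\label{e.GC}
\Ee_S(S')\ge\Ee_S(S)\qquad\text{for all finite }S\subset\Cc,\ S'\subset\{z_N\ge0\}.
\end{equation}
Fix $R,\delta>0$ and integers $k,k'\ge0$, and let $j:=k'-k$. Let $\mathcal B_n\subset\Gg_n$ be the event that $k$ particles in $B_{R\eps}(z_n)$ can be replaced by $k'$ points of $\Sigma\cap B_{R\eps}(z_n)$ with an energy change of less than $j(\lambda-\tau\eps)-\delta\eps$. For \eqref{e.GC} it suffices to exclude these events.

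We complete such a replacement to a configuration $X'$ of $n$ particles. If $j>0$, we delete $j$ removable particles. If $j<0$, we add particles at $|j|$ vacant points. We use the parameter $\delta/(8|j|+8)$ in these notions, and we choose the points at distance at least $\sqrt\eps$ from each other and from $z_n$. Their interactions with each other and with the replaced particles are then $o(\eps)$. The bounds on the regular part of $W_n$ show that the $k'$ new points have distance at least $c\eps$ from all other particles. So each of them may be moved by $c'\eps$ at a total cost of at most $\delta\eps/2$. In all these cases,
\begin{equation}\label{e.gain}
\Ham_n(X')\le\Ham_n(X)-(j\tau+\delta/4)\eps .
\end{equation}

\emph{Step 1. The case $\tau=0$.} The required removable particles and vacant points exist. In Setting I this is Lemma \ref{l.reservoir}. In Setting II it follows from Lemma \ref{l.rim}, since each of the infinitely many points of the rim is a limit of particles. Now \eqref{e.gain} contradicts \eqref{e.quasi}. So $\mathcal B_n$ is empty for large $n$.

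\emph{Step 2. The case $\tau>0$.} We intersect $\mathcal B_n$ with the event of Lemma \ref{l.reservoir} and take the reservoir points in $B_0$. A move $X\to X'$ consists of a tuple of indices and their new positions. We measure moves by counting measure times Lebesgue measure. For $X\in\mathcal B_n$, the moves described above have measure at least
$$
c\,n^{\max(j,0)}\,\eps^{Nk'} .
$$
Conversely, a configuration $X'$ reached in this way has boundedly many particles near $z_n$. The reverse moves from $X'$ put $k$ particles back into $B_{R\eps}(z_n)$, and either put $j$ particles back into $B_0$ or select $|j|$ particles from there. Their measure is at most
$$
C\,n^{\max(-j,0)}\,\eps^{Nk}.
$$
By Fubini's theorem and \eqref{e.gain},
$$
\Pb(\mathcal B_n)\le C\,(n\eps^N)^{-j}\,e^{-\theta\eps(j\tau+\delta/4)}.
$$
Now $n\eps^N=\eps$ and $e^{-\theta\eps\tau}=\eps^{1+o(1)}$. Hence $\Pb(\mathcal B_n)\le\eps^{\delta/(4\tau)+o(1)}\to0$. This proves \eqref{e.GC}.

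\emph{Step 3. Conclusion.} The set $\Cc$ is infinite. Otherwise $W$ would differ from an entire harmonic function by a decaying potential, which is incompatible with (G2) for $W-\zeta_0$ and $\rho(z_*)>0$. By \eqref{e.GC}, each $p\in\Cc$ minimizes the superharmonic function $W_{\{p\}}$ on $\{z_N\ge0\}$. This function is unbounded near the other points, so it is not constant, and therefore $p_N=0$.

Thus $\varphi:=W-\zeta_0$ satisfies (G1), (G2) and (G3). Its odd part in $z_N$ is harmonic and bounded, hence zero. So $W_{\{p\}}-Az_N$ is even, and $\p_NW_{\{p\}}(p)=A>0$.
\end{proof}

Put $w_*:=w(\rho(x_*))-\tau$. By Proposition \ref{p.work}, there are numbers $\delta_K\to0$ with the following property. If $x^{(n)}\in\Sigma$ tends to $x_*$ and $h(x^{(n)})=K\eps$, then
\begin{equation}\label{e.match}
\limsup_{n\to\infty}|D_n(x^{(n)})-w_*|\le\delta_K .
\end{equation}
The same holds for radial mollifications of $D_n$ of radius $r\eps$ with $r<K$ fixed, since the limit $\varphi$ is harmonic off the wall. For $\tau>0$, \eqref{e.match} is meant in probability. We now carry this information across the scales between $\eps$ and $\sqrt\eps$.

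\begin{lemma}\label{l.trace}
For wall centers, the limit $u$ in Lemma \ref{l.outer} is the unique continuous solution of \eqref{e.obstacle} in $\{y_N>0\}$ for which $u-Q$ is bounded and $u(\cdot,y_N)\to(w_*)_+$ in $L^1_{\rm loc}$ as $y_N\downarrow0$.
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{e.sub}. Since $0\le\Delta u\le\Lambda$, in each half-ball $u$ is the sum of a bounded harmonic function and a $C^1$ function. So it has a trace $u_0\ge0$ in $L^1_{\rm loc}$. We will show, for $0\le\phi\in C_c^\infty(\R^N)$, that
\begin{equation}\label{e.weak}
-(w_*)_+\int_{\p O}\phi\ \le\ \int_Ou\,\Delta(y_N\phi)\ \le\ -w_*\int_{\p O}\phi+\Lambda\int_Oy_N\phi .
\end{equation}
Replacing $\phi$ by $\phi(y',y_N/s)$ and letting $s\to0$ gives $w_*\le u_0\le(w_*)_+$, and hence $u_0=(w_*)_+$.

\emph{Step 1. The upper bound.} Fix a large $K$. In the rescaled set $\Sigma$, let
$$
s_n(y):=\eps^{-1/2}\big(h(z_n+\sqrt\eps\,y)-K\eps\big),\qquad O_n:=\{s_n>0\},\qquad\psi_n:=s_n\phi .
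$$
Then $\psi_n-y_N\phi\to0$ in $C^2(O_n)$. For $v\in C^2$, Green's formula reads
\begin{equation}\label{e.green}
\int_{O_n}\psi_n\Delta v=\int_{O_n}v\,\Delta\psi_n+\int_{\p O_n}v\,\phi .
\end{equation}
For dyadic $r\in[1,K/16]$, let $v_r$ be the radial mollification of $u_n$ of radius $r\sqrt\eps$. This is radius $r\eps$ in the original variables. By Lemma \ref{l.apriori}(ii), $v_r$ is bounded on bounded parts of $O_n$, uniformly in $K$ for large $n$. It converges to $u$ in $L^1_{\rm loc}$. By \eqref{e.match} and bounded convergence, $\limsup\int_{\p O_n}|v_r-w_*|\phi\le C\delta_K$. Since $\Delta v_r\le\Lambda+o(1)$, \eqref{e.green} gives the upper bound in \eqref{e.weak} as $n\to\infty$ and then $K\to\infty$.

Let $I$ be the set of particles with $h(x_i)\ge15K\eps/16$ and $\dist(y_i,\supp\phi)\le1$. Give them the weights $\pi_i:=m_n(\{y_i\})\,h(x_i)/\sqrt\eps$. Formula \eqref{e.green} for $v_1$, with $K/2$ in place of $K$ and a larger cutoff, shows that
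\begin{equation}\label{e.weights}
\sum_{i\in I}\pi_i\le C,\qquad\text{with $C$ independent of $K$.}
\end{equation}

\emph{Step 2. Choice of the radius.} For $i\in I$, let $o_i(r)$ be the oscillation of $v_r$ on $B_{r\sqrt\eps}(y_i)$. We claim that $\sum_ro_i(r)\le C$, where the sum is over the dyadic radii above.

Use $\eps$ as the unit of length and $x_i$ as the origin. On $B_{K/2}$ the function $(U-\lambda)/\eps$ is bounded below and has bounded averages over unit balls. So $B_{K/4}$ contains at most $CK^{N-2}$ particles $p$. Subtract their terms $2g(\cdot-p)$. The remainder $f$ has Laplacian $O(\eps)$ on $B_{K/4}$, and $|f|$ has a bounded average there. Hence $|f|+K|\nabla f|\le C$ on $B_{K/8}$. Averaging over $B_1$ then gives $\sum_p(1+|p|)^{2-N}\le C$. Now
$$
o_i(r)\le C\,\frac rK+C\sum_p\frac r{(r+|p|)^{N-1}},
$$
and summing over $r$ proves the claim.

By \eqref{e.weights}, there is thus a dyadic $r\in[\sqrt K,K/16]$ with $\sum_{i\in I}\pi_i\,o_i(r)\le C/\log K$.

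\emph{Step 3. The lower bound.} Fix $\delta>0$. Call $i\in I$ \emph{bad} if $o_i(r)>\delta$ or $U_i(x_i)>\lambda+\delta\eps$. By Step 2 and Lemma \ref{l.thermal}, the bad particles have total weight at most $C/(\delta\log K)+o(1)$. For the other particles and large $K$, \eqref{e.mv} gives $v_r\le3\delta$ on $B_{r\sqrt\eps}(y_i)$, which is the support of their mollified charge.

Let $F$ be smooth and convex, with $F=0$ on $(-\infty,3\delta]$, $0\le F'\le1$ and $|F(s)-s_+|\le4\delta$. Then $\Delta F(v_r)\ge F'(v_r)\Delta v_r$. Since $\Delta V>0$ near $x_*$, only bad particles contribute negatively to the right side. Formula \eqref{e.green} for $F(v_r)$ gives
$$
\int_{O_n}F(v_r)\,\Delta\psi_n+\int_{\p O_n}F(v_r)\,\phi\ \ge\ -\frac C{\delta\log K}-o(1).
$$
Let $n\to\infty$, then $K\to\infty$, then $\delta\to0$. As $u\ge0$, we obtain the lower bound in \eqref{e.weak}.
\end{proof}

\begin{lemma}\label{l.between}
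If $\tau=0$, there is no sequence of particles $x_i\to x_*$ with $\eps\ll h(x_i)\ll\sqrt\eps$.
\end{lemma}

\begin{proof}
Suppose there is one. Let $z_n$ be the projection of $x_i$ onto the wall, and use the variable $y=(x-z_n)/\sqrt\eps$. In the part of $\Sigma$ where $h>K\eps$ and $|y|<1$, the function $D_n-C|y|^2$ is superharmonic and bounded below. On the boundary portion $\{h=K\eps\}$ we have $D_n\ge w_*-\delta_K-o(1)$ by \eqref{e.match}. Seen from points $y\to0$, the harmonic measure concentrates near the origin. Letting $K\to\infty$, we get $D_n\ge w_*-o(1)$ on $B_r(x_i)$, where $r=h(x_i)/2$.

On this ball $\zeta_n\ge-o(\eps)$, so $U\ge\lambda+(w_*-o(1))\eps$. Since $w_*>0$, this contradicts \eqref{e.mv} and Lemma \ref{l.apriori}(i).
\end{proof}

\section{The gap and the collapse}\label{s.proofs}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{t.gap}]
The function $\frac\Lambda2(\gamma-y_N)_+^2$ is a bounded solution of \eqref{e.obstacle} with trace $(w_*)_+$. By Lemma \ref{l.trace}, it is the only possible limit $u$ for wall centers. The corresponding measure is $m=\frac\Lambda{2\omega}\mathbf 1_{\{y_N>\gamma\}}dy$. Taking $z_n=x_*$ proves (a).

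If (b) fails for every $r$, there is a subsequence of configurations in $\Gg_n$ with particles $x_i\to x_*$ in the forbidden range. Let $z_n$ be their projections onto the wall. After passing to a further subsequence, one of three cases occurs.
\begin{itemize}
\item $h(x_i)=O(\eps)$. Then $h(x_i)=o(\eps)$ by Lemma \ref{l.inner}. The same lemma gives $\nabla U_i(x_i)\ne0$ for large $n$, so $h(x_i)=0$ if $\theta=\infty$.
\item $\eps\ll h(x_i)\ll\sqrt\eps$. This is excluded by Lemma \ref{l.between}.
\item $h(x_i)/\sqrt\eps$ tends to a limit in $(0,\gamma)$. By Lemma \ref{l.outer}, $u$ vanishes at this height, which it does not.
\end{itemize}
Each case leads to a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.window}]
Here $w_*=\sigc^2/N$ by \eqref{e.sigc}. Consider wall centers with parameter $Y$, and recall \eqref{e.Q}. If $\sigma(Y)\le\sigc$, then $w_*+Q\ge0$ on $O$, and Lemma \ref{l.trace} gives
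$$
u=w_*+Q,\qquad m=0 .
$$
This function is strictly positive if $\sigma(Y)<\sigc$. If $\sigma(Y)\ge\sigc$, the same lemma gives
\begin{equation}\label{e.lens}
u=\frac{(\sigc-Ny_N)_+^2+(Ny_N-\sigma(Y))_+^2}N,\qquad m=\frac1{|B_1|}\mathbf 1_{\{\sigc<Ny_N<\sigma(Y)\}}\,dy .
\end{equation}

Take any sequence of detached particles. From $\zeta_n(x_i)\le C\eps$ and \eqref{e.zetac} we get $h(x_i)\le C\sqrt\eps$, and then $\zeta(x_i)\le C\eps$. By Lemmas \ref{l.rim} and \ref{l.inner}, $h(x_i)/\eps\to\infty$; for $\delta=0$ we use again that $\nabla U_i(x_i)=0$ off the wall. By \eqref{e.zetac} and \eqref{e.taylor}, $\zeta(x)\ge c\,|x'|^2x_N$ for bounded $x'$ and small $x_N\ge0$. Therefore
$$
|x_i'|^2\,h(x_i)\le C\eps .
$$
In particular $x_i\to0$. Lemma \ref{l.between} now gives $h(x_i)\ge c\sqrt\eps$, and hence $|x_i'|\le C\eps^{1/4}$.

So along a subsequence the projections of $x_i$ are wall centers, with some parameter $Y$. By Lemma \ref{l.outer}, $u$ vanishes at the limiting height $y_N$ of $h(x_i)/\sqrt\eps$. This forces $\sigc\le Ny_N\le\sigma(Y)$. For $\sigma<\sigc$ this is impossible, which proves (a). For $\sigma>\sigc$ it proves the first assertion in (b).

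The convergence $m_n\to m$ holds for every convergent sequence $Y_n$. It is thus locally uniform in $Y$, and integrating \eqref{e.lens} over $Y$ gives vague convergence in (b). The rescaled detached particles stay in a compact subset of $\{y_N>0\}$, so the convergence is weak.

For (c), note that in the shifted coordinates $\Ham_n$ depends on $a$ only through $2a\sum_ih(x_i)+na^2$. So if some minimizer lies on the wall for one value of $a$, then all minimizers do for every larger value. The claim now follows from (a) and (b) with $\theta=\infty$ and $\delta=0$.
\end{proof}

\begin{remark}\label{r.contact}
We verify that Theorem \ref{t.gap} applies to $V=|x|^2$ and $\Sigma=\{x_N\ge a\}$ for all $a\in(-1,\ac)$. The Lipschitz continuity of $H^{\muhat}$ is shown in the proof of \cite[Theorem 1.1]{FIT26}.

If $|a|<1$, every point of $B_1\cap\p\Sigma$ is a contact point. Indeed, $B_1\cap\Sigma\subset\supp\muhat$ by \cite[Theorem 1.1(c)]{FIT26}. Comparing with the unconstrained minimizer by Lemma \ref{l.dom} gives $\zeta\le0$ in $B_1$. Since $\Delta\zeta>0$ below the wall, Hopf's lemma gives $\rho>0$.

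If $0<a<\ac$, the interior $\Omega$ of $\supp\muhat$ is nonempty by \cite[Theorem 1.2(b)]{FIT26}. We claim that every point of the wall below $\Omega$ is a contact point. For $0<s<a$, let $f:=\zeta(\cdot+se_N)-\zeta$ on $\{x_N\ge0\}$. It is superharmonic off $\supp\muhat$, and nonnegative on $\supp\muhat$ and at infinity. It is also nonnegative on $\{x_N=0\}$, because all the mass lies above the height $s$. So $f\ge0$, and $\zeta$ vanishes between $\Omega$ and the wall. This region therefore belongs to $\supp\muhat$. Finally, $2\omega\rho=\p_N\zeta(x',a^-)\ge2a>0$ there.
\end{remark}

\end{document}
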